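# Relative fundamental classes in integral Steenrod homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionel and Parker showed that a family which is thinly compactified over generic points and paths has a relative fundamental class in the Čech homology of every fiber. We show that control over generic simplices of dimension at most $r$ gives transfer maps in Čech homology up to degree $r-1$, and in integral Steenrod homology up to degree $r-2$. Both ranges are sharp. Their theorem is the case $r=1$, and the case $r=2$ lifts their class to Steenrod homology. For thinly compactified Fredholm families, $C^1$ regularity suffices, and transfers in all degrees come from a single bivariant class.

---

A compactified universal moduli space is a proper map $\pi:X\to P$ to a space of parameters. Typically its generic fiber is an oriented $d$-manifold together with a boundary of codimension two, and its generic one-parameter subfamilies are cobordisms of the same kind. Under these assumptions, Ionel and Parker [IP1, Theorem 4.2] constructed a *relative fundamental class* in the Čech homology $\check H_d(X_p)$ of every fiber. In [IP2] they verified the assumptions for Fredholm families of class $C^l$, $l>\max(d+1,0)$, whose boundary is covered by Fredholm families of index at most $d-2$.

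Their construction has two limitations. First, it begins in Steenrod homology ${}^sH_*$, which is exact, but must end in Čech homology, which is continuous. As they point out in [IP2, §1], no integral theory has both properties, and their class is a Steenrod class only after passing to rational coefficients. Second, it produces classes of degree $d$ only, whereas an $i$-dimensional cycle of parameters should give a class of degree $d+i$. This paper determines when these limitations can be removed.

After reviewing Steenrod's regular cycles in Section 1, we define *$r$-thin families* in Section 2. These are families that are thinly compactified over a dense set of simplices of dimension at most $r$. The relatively thin families of [IP1] are $1$-thin. Writing $X_B$ for the pullback of $X$ by a map $B\to P$, we prove in Section 3:

**Theorem 3.1.** *For an $r$-thin family and every compact metric space $B$ over $P$, there are canonical natural transfers*
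$$\check H_i(B;\mathbb Z)\to \check H_{i+d}(X_B;\mathbb Z)\quad(i\le r-1),\qquad {}^sH_i(B;\mathbb Z)\to {}^sH_{i+d}(X_B;\mathbb Z)\quad (i\le r-2).$$

The case $r=1$, $i=0$ recovers the class of Ionel and Parker. One would like the Steenrod lift to exist under their hypotheses alone. Section 4 shows that it does not.

**Theorem 4.1.** *For every $r\ge1$, both ranges in Theorem 3.1 are sharp. In particular, there is a relatively thin family with no relative fundamental class in integral Steenrod homology.*

Sections 5 and 6 treat Fredholm families by a different method, which uses no genericity. Here no further hypothesis is needed, and the differentiability assumption drops to $C^1$.

**Theorem 6.2.** *For a thin $C^1$ Fredholm family of index $d$, a unique morphism $R\pi_*\mathbb Z_X\to\mathbb Z_P[-d]$ extends the orientation of the top stratum.*

This morphism induces integral Steenrod transfers in all degrees, and the class of [IP1, IP2] is the Čech image of the transfer of a point. Section 7 gives examples, which show in particular that the Steenrod class carries strictly more information.

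Several ingredients come from earlier work. The extension of a fundamental class across a thin boundary, and the Čech limit argument, are from [IP1]. Building maps skeleton by skeleton goes back to Lefschetz, and bivariant classes to Fulton and MacPherson [FM]. Maegawa [Mae] determined the dualizing sheaf of a $C^1$ Fredholm map; this contains our local computation on the top stratum, and essentially Theorem 6.2 when the boundary is empty. Related classes are Brussee's localized Euler class [Br] and Pardon's rational virtual class [Pa]. The new point in Theorem 6.2 is the passage across the boundary (Proposition 5.2 and Lemma 5.3). The solenoids in Sections 4 and 7 are classical [St], and the triadic arithmetic of Section 4 also occurs in Melikhov's work on isotopic realization [Me, Example 1.9].

## 1. Steenrod homology and regular cycles

All coefficients are integers. We use Steenrod homology with infinite chains [Mas, Chapter 4], defined on locally compact Hausdorff spaces. It is covariant for proper maps, restricts to open subsets, and takes disjoint unions of open sets to products. A closed subset $A\subset Y$ gives a natural exact sequence
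$$\cdots\to{}^sH_m(A)\to{}^sH_m(Y)\to{}^sH_m(Y\setminus A)\xrightarrow{\ \partial\ }{}^sH_{m-1}(A)\to\cdots.\tag{1.1}$$
For a locally finite simplicial complex it is the homology of locally finite chains. An oriented $n$-manifold $M$ has no homology above degree $n$, and has a fundamental class in ${}^sH_n(M)=\operatorname{Hom}(\check H^n_c(M),\mathbb Z)$.

On compact spaces there is a natural map ${}^sH_*\to\check H_*$. Čech homology is *continuous*: for nested compact Hausdorff spaces, $\check H_*(\bigcap Y_n)=\varprojlim\check H_*(Y_n)$.

Let $B$ be a compact metric space. A *regular complex* over $B$ is a countable, locally finite simplicial complex $L$ with ordered vertices, together with a map $\lambda$ from its vertices to $B$ such that $\operatorname{diam}\lambda(s)\to0$ as $s$ runs through the simplices. It has a metrizable compactification $\overline L=L\sqcup B$. A sequence leaving every compact subset of $L$ converges to $b\in B$ when the $\lambda$-images of its carrying simplices do.

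A *regular $i$-cycle* is a locally finite $(i+1)$-chain $z$ on such an $L$, with finite boundary. If $F$ is a finite subcomplex carrying that boundary, then $z$ defines a class in ${}^sH_{i+1}(L\setminus F)$. Write $\partial_\infty$ for the boundary map of the closed subset $B\subset\overline L\setminus F$, and set
$$[z]=-\partial_\infty z\in{}^sH_i(B).$$
This class is unchanged by adding a finite chain to $z$, or by enlarging $F$ or $L$.

Choose cofinite subcomplexes $L_1\supset L_2\supset\cdots$ with empty intersection. Let $y_n$ be the boundary of the part of $z$ in $L_n$. It is a finite $i$-cycle, and (1.1) gives
$$[z]=[y_n]\quad\text{in }{}^sH_i(\overline L_n),\qquad \overline L_n=L_n\cup B.\tag{1.2}$$

We use three classical facts [St, Mi].

- **(R1)** Every element of ${}^sH_i(B)$ has the form $[z]$, and ${}^sH_i(B)\to\check H_i(B)$ is onto.
- **(R2)** If $[z]=0$, then in some larger regular complex $z$ differs by a finite chain from the boundary of a locally finite $(i+2)$-chain.
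- **(R3)** If $[z]$ vanishes in $\check H_i(B)$, then in some larger regular complex infinitely many $y_n$ bound finite $(i+1)$-chains $w_n$, whose supports leave every finite subcomplex.

The description in (R1) and (R2) is Steenrod's original definition. To pass from his reduced groups to ours, add a disjoint point to $B$, cone off the finite boundary of $z$, and join the cone point to the new point by a ray.

For (R3), the sequence $\lambda(y_n)$ is a Vietoris cycle representing the Čech image of $[z]$. If that image is zero, these cycles bound chains whose mesh tends to zero. Attach those chains to $L$ along a subsequence of the $y_n$ with disjoint supports.

## 2. $r$-thin families

In Sections 2–4, $\pi:X\to P$ is a proper continuous map from a Hausdorff space to a metric space, and $d$ is a fixed integer. For a singular simplex $\tau:\Delta^k\to P$, let $X^\circ_\tau$ be the pullback of $X$ to the interior of $\Delta^k$.

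**Definition 2.1.** A *thin $k$-simplex* is a singular $k$-simplex $\tau$ together with an open subset $M_\tau\subset X_\tau^\circ$ which is an oriented $(d+k)$-manifold and satisfies
$${}^sH_m(X^\circ_\tau\setminus M_\tau)=0\qquad\text{for } m\ge d+k-1.$$

By (1.1), ${}^sH_m(X^\circ_\tau)=0$ for $m>d+k$, and restriction to $M_\tau$ is an isomorphism in degree $d+k$. Hence $[M_\tau]$ extends uniquely to a class $c_\tau\in{}^sH_{d+k}(X_\tau^\circ)$.

**Definition 2.2.** Let $1\le r\le\infty$. An *$r$-thin family* is a map $\pi$ as above, with a collection of thin simplices of dimension at most $r$, called *good*. The collection is closed under taking faces and satisfies:

- **(I)** The boundary of $c_\tau$ over the $j$-th open facet is $(-1)^jc_{\partial_j\tau}$.
- **(II)** For each singular $k$-simplex $\sigma$ with $k\le r$, and each $\varepsilon>0$, there is a $\delta>0$ with the following property. Every map $\partial\Delta^k\to P$ that is good on each facet and within $\delta$ of $\sigma$ extends to a good simplex within $\varepsilon$ of $\sigma$.

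For $k=0$, (II) says that good points are dense. By a covering argument, $\delta$ can be chosen uniformly for $\sigma$ in a compact set of simplices.

**Example 2.3.** A relatively thin family in the sense of [IP1, Definition 3.1] is $1$-thin. The good points are the generic points. The good paths are the dense set of paths over which $X$ is a thin compactification of an oriented cobordism. These paths are thin by (1.1), and (I) is the boundary formula of [IP1, §2.3]. Condition (II) follows from density and the local path-connectedness of $P$.

A *good complex* is a locally finite ordered simplicial complex with a map to $P$ that is good on every simplex.

**Lemma 2.4.** *For a good complex $L$ and a subcomplex $F$, there are homomorphisms*
$$c:{}^sH_k(L\setminus F)\to{}^sH_{k+d}(X_{L\setminus F}).$$
*They commute with inclusions of subcomplexes, with enlarging $F$, and with the boundary map to $F$. If $\dim L\le k$, a class in the target is determined by its restrictions to the manifolds $M_\tau$ with $\dim\tau=k$, and $c(\sum n_\tau\tau)$ restricts to $n_\tau[M_\tau]$.*

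*Proof.* Let $Y_k$ be the part of $X_{L\setminus F}$ over the $k$-skeleton, and put
$$E_k={}^sH_{d+k}(Y_k\setminus Y_{k-1})=\prod_{\dim\tau=k,\ \tau\not\subset F}{}^sH_{d+k}(X^\circ_\tau).$$
Induction with (1.1) gives ${}^sH_m(Y_k)=0$ for $m>d+k$. Therefore ${}^sH_{d+k}(Y_k)$ injects into $E_k$, and its image is the kernel of
$$E_k\xrightarrow{\ \partial\ }{}^sH_{d+k-1}(Y_{k-1})\hookrightarrow E_{k-1}.$$
Each component of this map can be computed over the open star of a $(k-1)$-simplex, which involves finitely many simplices. So by (I), the assignment $\sum n_\tau\tau\mapsto(n_\tau c_\tau)$ is a chain map from locally finite chains to $E_*$.

Cycles thus determine classes on $Y_k$, which we push forward to $X_{L\setminus F}$. Boundaries vanish in $Y_{k+1}$ by exactness. The stated compatibilities can be checked on top-dimensional simplices, where they hold by construction and by (I). ∎

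Now fix a continuous map $\sigma:B\to P$ from a compact metric space. A *realization* of a regular complex $L$ over $B$ is a map $\rho:L\to P$ which is good on every simplex and for which $\rho\cup\sigma$ is continuous on $\overline L$.

**Lemma 2.5.** *If $L$ has finite dimension at most $r$, then any realization of a subcomplex extends to $L$ after finitely many simplices are discarded.*

*Proof.* Let $v_s$ be the first vertex of a simplex $s$, and set $\|s\|=\sup_{x\in s}\operatorname{dist}(\rho(x),\sigma\lambda(v_s))$. Continuity of $\rho\cup\sigma$ means that $\|s\|\to0$.

Suppose the $(k-1)$-skeleton is realized. As $s$ runs through the remaining $k$-simplices, the maximal distance from $\rho(\partial s)$ to $\sigma\lambda(v_s)$ tends to zero. Apply (II) uniformly to the constant simplices at points of $\sigma(B)$. For each $n$, all but finitely many $s$ then have a good filling with $\|s\|<1/n$. Discard the open stars of those with no filling of size less than $1$, and fill the others so that $\|s\|\to0$. The lemma follows by induction on $k$. ∎

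## 3. Transfers and relative fundamental classes

A regular $i$-cycle $z$ on a realized complex has a class $c(z)\in{}^sH_{i+1+d}(X_{L\setminus F})$. We again write $\partial_\infty$ for the boundary map from this group to ${}^sH_{i+d}(X_B)$.

**Theorem 3.1.** *Let $\pi:X\to P$ be $r$-thin. For every compact metric space $B$ with a continuous map to $P$, there are homomorphisms*
$$\pi^!:\check H_i(B)\to\check H_{i+d}(X_B)\quad(i\le r-1),\qquad \pi^!:{}^sH_i(B)\to{}^sH_{i+d}(X_B)\quad(i\le r-2),$$
*compatible with ${}^sH_*\to\check H_*$, with the following properties.*

- **A1.** *If $B$ is a finite good complex, then $\pi^!=c$.*
- **A2.** *The maps $\pi^!$ are natural for maps $B\to B'$ over $P$.*
- **A3.** *For each realized regular cycle, $\pi^![z]=-\partial_\infty c(z)$.*

*The Čech transfer is uniquely determined by A1 and A2, and the Steenrod transfer by A3.*

*Proof.* **Construction.** Let $i\le r-1$. By (R1) and Lemma 2.5, every class is represented by a regular cycle $z$ on a realized complex $L$ of dimension at most $i+1$. Set $t(z)=-\partial_\infty c(z)$. As in (1.2),
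$$t(z)=c(y_n)\quad\text{in }{}^sH_{i+d}(X_{\overline L_n}).\tag{3.1}$$
The class $t(z)$ is additive, and is unchanged by finite chains and by realized enlargements of $L$. Two realized cycles can be subtracted on the disjoint union of their complexes. So to define $\pi^!$ by A3, it suffices to show in each theory that $[z]=0$ implies $t(z)=0$.

Suppose $[z]=0$ in Steenrod homology and $i\le r-2$. Take the enlargement $L'$ given by (R2), of dimension at most $i+2$, and extend the realization by Lemma 2.5. Then $z$ is a boundary in $L'\setminus F$ for some finite $F$. Hence $c(z)=0$ and $t(z)=0$.

Suppose instead that $[z]=0$ in Čech homology. Take the enlargement $L'$ given by (R3), of dimension at most $i+1$, and extend the realization. Every cofinite subcomplex $L''\subset L'$ contains both $L_n$ and $w_n$ for some $n$. By (3.1), $t(z)$ vanishes in $X_{\overline{L''}}$. These compact spaces intersect in $X_B$, so $t(z)=0$ in Čech homology by continuity.

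**Naturality.** Given $f:B\to B'$ over $P$, replace $\lambda$ by $f\lambda$ and keep $z$ and $\rho$. Then A2 follows from the naturality of (1.1).

**Normalization.** Let $x$ be an $i$-cycle on a finite good complex $\sigma:B\to P$. By A2 we may assume $\dim B\le i$. Triangulate $L=B\times(0,1]$ with mesh tending to zero, so that $B_n=B\times\{1/n\}$ is the $n$-th barycentric subdivision of $B$. Let $z=\pm x\times(0,1]$, with the sign for which $y_n$ is the subdivision of $x$ on $B_n$. Then $[z]=x$. Realize $L$ by Lemma 2.5.

Let $W_n$ be a triangulation of $B\times[0,1]$ with ends $B$ and $B_n$, each of whose simplices projects affinely into a simplex of $B$. Both ends already carry good maps, and the map on $B_n$ tends uniformly to $\sigma$. The compositions of $\sigma$ with affine simplices of $B$ form a compact set in each dimension. So (II), applied skeleton by skeleton, extends the maps on the ends to good maps $W_n\to P$ for large $n$, whose distance from $\sigma\circ\mathrm{pr}$ tends to zero.

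Form a compact space $\Lambda_m$ from $[0,1/m]$ by attaching, for each $n\ge m$, an arc of length $2/n$ from $0$ to $1/n$. For large $m$, our maps combine to a continuous map $B\times\Lambda_m\to P$, with $W_n$ placed over the $n$-th arc. In the homology of its pullback,
$$t(z)=c(y_m)=c(x).$$
The first equality is (3.1), and the second holds because $y_m$ and $x$ are homologous in $W_m$. Since $\bigcap_m B\times\Lambda_m=B$, continuity gives $t(z)=c(x)$ in $\check H_{i+d}(X_B)$.

The same equality holds in Steenrod homology. Indeed, let $M$ be the union of the $M_\tau$ with $\dim\tau=i$. By Lemma 2.4, ${}^sH_{i+d}(X_B)$ injects into $\operatorname{Hom}(\check H^{i+d}_c(M),\mathbb Z)$. This map factors through the pairing with $\check H^{i+d}(X_B)$, hence through Čech homology.

**Uniqueness.** Axiom A3 determines the Steenrod transfer because every class has a realized representative. A Čech transfer satisfying A1 and A2 sends $[z]$, by (1.2), to a class whose image in each $\check H_{i+d}(X_{\overline L_n})$ is $c(y_n)$. By continuity there is only one such class. ∎

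**Corollary 3.2.** *In a $2$-thin family, every fiber has a canonical class*
$$[X_p]^{rel}=\pi^![p]\in{}^sH_d(X_p;\mathbb Z).$$
*It is the fundamental class when $p$ is good. For every continuous path $\gamma$ from $p$ to $q$, the classes $[X_p]^{rel}$ and $[X_q]^{rel}$ have the same image in ${}^sH_d(X_\gamma;\mathbb Z)$. In a $1$-thin family, the same statements hold in Čech homology.*

*Proof.* Apply A1 to a point, and A2 to the two endpoints of $[0,1]$. ∎

The last two properties are the axioms of [IP1, Definition 4.1], so in Čech homology this is the class of Ionel and Parker. We do not claim that those two axioms alone determine the Steenrod lift; it is singled out by A3.

## 4. Sharpness

**Theorem 4.1.** *For each finite $r\ge1$ there is an $r$-thin family over $\mathbb R^{r+1}$, with $d=0$, that has no transfer satisfying A1 and A2 on ${}^sH_{r-1}$, and none on $\check H_r$.*

*For $r=1$, this family is relatively thin in the sense of [IP1]. It has a path with generic endpoints along which the fundamental classes of the two end fibers are not homologous in Steenrod homology.*

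*Proof.* Let $P=\mathbb R^{r+1}$, and let $D$ be the unit disc in $\mathbb R^r\times0$. Inside the open unit ball, choose disjoint closed balls $B_1,B_2,\dots$, centered on $D$, that miss the origin and converge to it. Put $D_j=B_j\cap D$. Choose interior points $z_j^\pm\in B_j$ on opposite sides of $D_j$, and let $Z=\{0\}\cup\{z_j^\pm:j\ge1\}$.

The set $B_j\setminus\{z_j^\pm\}$ retracts onto $\partial B_j\cup D_j$. So there is a map $g_j:B_j\setminus\{z_j^\pm\}\to S^r$ that sends $\partial B_j$ to the base point $*$ and has degree one on $(D_j,\partial D_j)$. Fix a based map $T:S^r\to S^r$ of degree $3$. Define continuous maps $f_k:P\setminus Z\to S^r$ by
$$f_k=T^{\,j-k}\circ g_j\ \text{ on }B_j\text{ for }j\ge k,\qquad f_k=*\ \text{ elsewhere}.$$

Let $X$ be the closure of the graph of $(f_1,f_2,\dots)$ in $P\times\prod_kS^r$, with coordinate maps $t_k:X\to S^r$. The projection $\pi$ is proper, and is a homeomorphism over $P\setminus Z$. By continuity,
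$$t_k=T\circ t_{k+1}\quad\text{outside }\pi^{-1}(\operatorname{int}B_k).\tag{4.1}$$

Call a simplex of dimension at most $r$ good if it misses $Z$, and give it the standard orientation. Such a simplex can be perturbed off any one point, and $Z$ is countable. So (II) follows from the Tietze and Baire theorems, and the family is $r$-thin. For $r=1$, the paths that miss $Z$ are open and dense among paths with given endpoints in $P\setminus Z$, so the family is relatively thin.

Suppose that the lift of $[\partial D]$ vanishes in ${}^sH_{r-1}(X_D)$. A Steenrod transfer would force this, by naturality for $\partial D\subset D$. Then there is a class $y\in{}^sH_r(X_D,\partial D)$ with boundary $[\partial D]$. Each component of $\operatorname{int}D\setminus\{0\}$ is adjacent to $\partial D$, so $y$ restricts there to the fundamental class. Define integers
$$m_k=(t_k)_*y\in H_r(S^r,*)=\mathbb Z.$$
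The maps $t_k$ and $T\circ t_{k+1}$ both collapse $\partial D\cup\partial D_k$. They agree outside $D_k$ by (4.1), and on $D_k$ they have degrees $1$ and $0$. Therefore
$$m_k=3m_{k+1}+1,\qquad\text{that is,}\qquad 2m_k+1=3(2m_{k+1}+1).$$
The odd integer $2m_1+1$ is then divisible by every power of $3$, which is impossible. For $r=1$, the disc $D$ is the path in the statement.

Finally, let $B$ be a small ball around $z_1^+$. The map $t_1$ is defined on $X_B$ and has degree $\pm1$ on $\partial B$. So the lift of $[\partial B]$ is nonzero in $\check H_r(X_B)$, although $[\partial B]=0$ in $\check H_r(B)$. This excludes a Čech transfer in degree $r$. ∎

## 5. Relative dimension

From now on, Banach manifolds are separable and metrizable, $P$ is a $C^1$ Banach manifold, and $\pi:X\to P$ is a proper map from a metrizable space. As a perfect preimage of a Polish space, $X$ is Polish [En]. On second countable locally compact spaces, we identify Steenrod homology with Borel–Moore homology:
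$${}^sH_i(Y)=\operatorname{Hom}_{D(\mathbb Z)}(R\Gamma_c(Y,\mathbb Z),\mathbb Z[-i]).$$

We use the following results of Schnürer and Soergel [SS], which hold for arbitrary topological spaces. For separated locally proper maps $f$, the functor $Rf_!$ is compatible with composition and base change. It has a right adjoint $f^!$ when it has finite cohomological dimension. For a projection $q:W\times\mathbb R^b\to W$, evaluating on products of open sets with balls gives $q^!\mathbb Z=\mathbb Z[b]$. Thus, for bounded below complexes $\mathcal K$,
$$\operatorname{Hom}(\mathcal K,\mathbb Z[-j])=\operatorname{Hom}(Rq_!\mathcal K,\mathbb Z[-j-b]).\tag{5.1}$$

For a sheaf $\mathcal G$ on $X$ and a locally closed subset $Y\subset X$, let $\mathcal G_Y$ be the restriction to $Y$ extended by zero. Set
$$T_j(\mathcal G)=\operatorname{Hom}_{D(P)}(R\pi_*\mathcal G,\mathbb Z_P[-j]),\qquad H_j(Y/P)=T_j(\mathbb Z_Y).$$
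The functors $T_j$ take short exact sequences to long exact sequences. So the groups $H_j(\,\cdot\,/P)$ satisfy the analogue of (1.1), and Mayer–Vietoris for open sets.

The cohomology of the compact fibers of $\pi$ commutes with direct sums, so $T_j$ takes direct sums of sheaves to products. For an increasing union of open sets $U=\bigcup U_n$, the sequence $0\to\bigoplus\mathcal G_{U_n}\to\bigoplus\mathcal G_{U_n}\to\mathcal G_U\to0$ therefore gives
$$0\to{\varprojlim}^1\,T_{j+1}(\mathcal G_{U_n})\to T_j(\mathcal G_U)\to\varprojlim T_j(\mathcal G_{U_n})\to0.\tag{5.2}$$

**Definition 5.1.** A closed set $A\subset X$ is an *$e$-piece* if $\pi(A)$ lies in an open set $V\subset P$ with a homeomorphism $V\cong W\times\mathbb R^b$ for which every fiber of $A\to W$ has covering dimension at most $e+b$. A subset of $X$ has *relative dimension at most $e$* if it is covered by countably many $e$-pieces.

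The splitting and the integer $b$ may vary from piece to piece, and the $b$'s need not be bounded. The fibers of $\pi$ itself may be infinite-dimensional.

**Proposition 5.2.** *If $Y\subset X$ is locally closed and has relative dimension at most $e$, then $H_j(Y/P)=0$ for all $j>e$.*

*Proof.* Call a subset of $X$ *small* if $T_j(\mathcal G)=0$ for all $j>e$ and all sheaves $\mathcal G$ whose stalks vanish off that subset. Subsets of small sets are small. We make three observations.

(a) *Every $e$-piece $A$ is small.* Suppose $\mathcal G$ vanishes off $A$. Then $\mathcal K=R\pi_*\mathcal G$ is the extension by zero of its restriction to $V$. By (5.1),
$$T_j(\mathcal G)=\operatorname{Hom}\big(Rq_!(\mathcal K|_V),\mathbb Z_W[-j-b]\big).$$
The stalk of $Rq_!(\mathcal K|_V)$ at $u\in W$ is $R\Gamma_c(A_u,\mathcal G)$, where $A_u$ is the fiber of $A\to W$. This has no cohomology above degree $e+b$. The target sits in degree $j+b$, so the group vanishes for $j>e$.

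(b) *If $U$ is open, and $C\cap U$ and $C\setminus U$ are small, then $C$ is small.* This follows from the sequence $0\to\mathcal G_U\to\mathcal G\to\mathcal G_{X\setminus U}\to0$.

(c) *If $C$ is covered by open sets $U_\alpha$ with each $C\cap U_\alpha$ small, then $C$ is small.* By second countability and (b), we may assume that the cover is an increasing sequence. Then (5.2) applies.

Now let $U$ be the union of all open sets that meet $Y$ in a small set. By (c), $Y\cap U$ is small. Suppose that $Y\setminus U$ is nonempty. It is a Polish space covered by countably many closed $e$-pieces. By Baire's theorem, there is an open set $O$ such that $O\cap(Y\setminus U)$ is nonempty and lies in one piece. By (a) and (b), $Y\cap O$ is small. Hence $O\subset U$, a contradiction. So $Y$ is small. ∎

**Lemma 5.3.** *Let $\phi:\Sigma\to X$ be a continuous map from a Banach manifold such that $\pi\phi$ is a $C^1$ Fredholm map of index at most $e$. If $\phi$ is locally injective or locally Lipschitz, then $\phi(\Sigma)$ has relative dimension at most $e$.*

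*Proof.* By the inverse function theorem, near each point of $\Sigma$ there are $C^1$ coordinates in which
$$\pi\phi:W\times\mathbb R^a\to V=W\times\mathbb R^b,\qquad(u,v)\mapsto(u,g(u,v)).\tag{5.3}$$
Here $W$ is a ball in a Banach space, and $a-b$ is the index.

Let $K$ be the product of a small closed ball in $W$ with a small closed disc $D^a$. We may assume that $\phi$ is injective or Lipschitz on $K$, and that the closure of $\pi\phi(K)$ in $P$ lies in $V$. Since $D^a$ is compact, $\pi\phi|_K$ is proper. Hence $\phi|_K$ is proper, and $A=\phi(K)$ is closed.

The nonempty fibers of $A\to W$ are the sets $\phi(\{u\}\times D^a)$. Each is either homeomorphic to $D^a$ or has Hausdorff dimension at most $a$. In both cases its covering dimension is at most $a\le e+b$ [HW, Chapter VII]. So $A$ is an $e$-piece. Countably many such sets $K$ cover $\Sigma$. ∎

## 6. Fredholm families

**Definition 6.1.** A *thin Fredholm family* of index $d$ is a map $\pi:X\to P$ as in Section 5, with an open subset $M\subset X$, such that:

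1. $M$ is a Banach manifold, and $\pi|_M$ is a $C^1$ Fredholm map of index $d$ whose determinant line bundle is oriented.
2. The boundary $S=X\setminus M$ has relative dimension at most $d-2$.

In a *Fredholm thin compactification* in the sense of [IP2, §2], the boundary is covered by the images of countably many maps as in Lemma 5.3, with $e=d-2$. So Definition 6.1 includes these. It therefore also includes the Fredholm-stratified families of [IP1], which are a special case.

Let $Y\subset X$ be open, let $\theta\in H_d(Y/P)$, and let $B\to P$ be a continuous map from a second countable locally compact Hausdorff space. Base change gives a morphism $R\Gamma_c(Y_B,\mathbb Z)\to R\Gamma_c(B,\mathbb Z)[-d]$. Its dual is a transfer
$$\theta^!:{}^sH_i(B)\to{}^sH_{i+d}(Y_B).\tag{6.1}$$
This is natural for proper maps over $P$, and for restriction to open subsets of $B$ and of $Y$. We fix signs so that integration over an oriented fiber $F$ gives $x\mapsto x\times[F]$. Then (6.1) commutes with boundary maps. Correspondingly, if $N\to P$ is transverse to $\pi$ on $U\subset M$, we orient $U_N$ by $\det TU_N=\det TN\otimes\det d\pi$.

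**Theorem 6.2.** *A thin Fredholm family has a unique class*
$$[X/P]\in H_d(X/P)=\operatorname{Hom}_{D(P)}(R\pi_*\mathbb Z_X,\mathbb Z_P[-d])$$
*with the following property.*

**(N)** *If a $C^1$ map $N\to P$ from an oriented finite-dimensional manifold is transverse to $\pi$ on an open set $U\subset M$, then the transfer of $[N]$ restricts to the fundamental class of $U_N$.*

*Proof.* **Local classes.** Take a chart $U=W\times\mathbb R^a$ on $M$ as in (5.3), so that $a-b=d$. Identify $U$ with the zero set of
$$s:V\times\mathbb R^a\to\mathbb R^b,\qquad s(u,w,v)=w-g(u,v).$$
The map $(u,w,v)\mapsto(u,v,s)$ is a homeomorphism onto $U\times\mathbb R^b$. Apply (5.1) to $V\times\mathbb R^a\to V$, and then the Thom isomorphism. For every open $U'\subset U$ we obtain
$$H_d(U'/P)\cong H^b_{U'}(V\times\mathbb R^a;\mathbb Z)\cong H^0(U';\mathbb Z),\tag{6.2}$$
compatibly with restriction. The generator $\theta_U$ is the Thom class of $s$ followed by integration over $\mathbb R^a$.

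Both operations commute with base change. Hence $\theta_U^![N]$ is, up to sign, the Poincaré dual in $N\times\mathbb R^a$ of the pulled-back Thom class. Where $N$ is transverse to $\pi$, the map $s$ cuts out $U_N$ transversally. So this class is the fundamental class of $U_N$ for the preimage orientation, up to a sign depending only on $a$, $b$ and $\dim N$. That sign is independent of $\dim N$, because replacing $N$ by $\mathbb R\times N$ multiplies both classes by $[\mathbb R]$.

The chart identifies $\det d\pi$ with $\det\mathbb R^a\otimes(\det\mathbb R^b)^*$, and $U$ is connected. After changing the sign of $\theta_U$ if necessary, we conclude that $\theta_U$ satisfies (N) on $U$.

Each $x\in U$ lies over a disc $N$ that is transverse to $\pi$ near $x$: take one complementary to the image of $d\pi_x$. By (6.2), any class is locally an integer multiple of $\theta_U$, and its transfer to this disc detects the integer. Thus (N) determines the germ of a class at each point of $M$.

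**Gluing.** By Lemma 5.3, $M$ has relative dimension at most $d$. By Proposition 5.2, $H_{d+1}(U/P)=0$ for every open $U\subset M$. Mayer–Vietoris and (5.2) then show that $U\mapsto H_d(U/P)$ satisfies the sheaf axiom for finite covers and for countable increasing unions. By second countability it is a sheaf.

The classes $\theta_U$ have the same germs on overlaps, so they glue to a class in $H_d(M/P)$. This class satisfies (N), since the fundamental class of a manifold is determined locally. It is the only class that does so.

**Extension.** In the exact sequence
$$H_d(S/P)\to H_d(X/P)\to H_d(M/P)\to H_{d-1}(S/P),$$
both outer groups vanish by Proposition 5.2. So the class extends uniquely to $X$. ∎

**Corollary 6.3.** *A thin Fredholm family has natural transfers ${}^sH_i(B;\mathbb Z)\to{}^sH_{i+d}(X_B;\mathbb Z)$ in all degrees, for all $B\to P$ as in (6.1). In particular, every fiber has a class*
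$$[X_p]^{rel}\in{}^sH_d(X_p;\mathbb Z),$$
*and these classes are consistent in Steenrod homology along every path. For the Fredholm families of [IP1, IP2], their Čech images form the relative fundamental class defined there.*

*Proof.* The transfers are given by (6.1). Define $[X_p]^{rel}$ to be the transfer of $[p]$. Consistency follows from naturality, as in Corollary 3.2. At a generic point $p$ in the sense of [IP1, IP2], property (N) says that $[X_p]^{rel}$ restricts to $[M_p]$. It is therefore the fundamental class of the thin compactification $X_p$. The last assertion follows from the uniqueness in [IP1, Theorem 4.2]. ∎

**Remark 6.4 (Codimension one).** Suppose only that $S$ has relative dimension at most $d-1$. Proposition 5.2 then shows that $H_d(\,\cdot\,/P)$ is a sheaf on all of $X$, and that restriction to $M$ is injective on each open set. So $[X/P]$ is unique if it exists. Moreover, it exists if and only if it exists near every point outside a closed set of relative dimension at most $d-2$.

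Existence can fail, even for relatively thin families. Take $r=1$ in Theorem 4.1, and let $S=\pi^{-1}(Z)$. The fiber over $0$ lies in a solenoid by (4.1), and the other fibers of $S$ lie in circles. Hence $\dim S\le1$, and $S$ has relative dimension at most $-1=d-1$. A class $[X/P]$ would give consistent Steenrod classes along $D$, which is impossible. So $d-2$ cannot be replaced by $d-1$ in Theorem 6.2.

## 7. Examples

Our first example concerns families that are Fredholm only away from a set of bad parameters, as in [IP1, §6].

**Example 7.1 (Walls).** Let $P$ be smooth, and let $Z\subset P$ be a closed set covered by the images of countably many smooth Fredholm maps of index at most $-r-1$. Suppose that over $P\setminus Z$ the family is a Fredholm thin compactification in the sense of [IP2], with smooth Fredholm maps.

Call a smooth simplex of dimension at most $r$ good if all its faces are transverse to all the Fredholm maps involved. Good simplices miss $Z$. Over a good $k$-simplex, $M$ pulls back to an oriented manifold with corners, and the boundary has dimension at most $d+k-2$ by the countable sum theorem. So good simplices are thin and satisfy (I). Smoothing and the Sard–Smale theorem, relative to the boundary of the simplex, give (II). Hence the family is $r$-thin. If $Z$ is empty, the transfers of Corollary 6.3 satisfy A3, so they agree with those of Theorem 3.1.

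For the Uhlenbeck compactification with $c_1$ odd, considered in [IP1, §§7–8], the bad metrics are those admitting reducible instantons. They lie on countably many submanifolds of codimension $b_2^+$ [DK, §4.3]. So for $b_2^+\ge3$, the relative fundamental class lifts to integral Steenrod homology at every metric. For $b_2^+=2$, this argument gives the lift only away from the walls.

Finally, the Steenrod class is finer than the Čech class even for smooth maps with empty boundary. The argument is the classical one for maps from the complement of a solenoid to a sphere; compare [St] and [Me, Example 1.9].

**Proposition 7.2.** *Let $K\subset\mathbb R^n$ be compact, with $n\ge2$. Every element of ${}^sH_0(K)$ is the class $[f^{-1}(0)]^{rel}$ of a smooth proper map $f:\mathbb R^n\to\mathbb R^n$ with $f^{-1}(0)=K$.*

*Proof.* Duality gives
$${}^sH_0(K)\cong H^n(\mathbb R^n,\mathbb R^n\setminus K)\cong H^{n-1}(\mathbb R^n\setminus K).$$
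By the local construction in Theorem 6.2, the class of such a map $f$ corresponds to the pullback of the generator of $H^{n-1}(S^{n-1})$ by $f/|f|$, up to a universal sign. Since $\mathbb R^n\setminus K$ is an $n$-dimensional complex, Hopf's theorem shows that every class is induced by a smooth map $h:\mathbb R^n\setminus K\to S^{n-1}$.

Take a locally finite smooth partition of unity $\{\chi_i\}$ on $\mathbb R^n\setminus K$, with compact supports of diameter at most $1$. Fix a closed ball containing $K$ in its interior. If the support of $\chi_i$ meets this ball, choose $\varepsilon_i>0$ with $\|\varepsilon_i\chi_ih\|_{C^i}\le2^{-i}$. Otherwise put $\varepsilon_i=i$. Then $f=\sum\varepsilon_i\chi_ih$, extended by zero on $K$, is smooth and proper. It vanishes exactly on $K$, and $f/|f|=h$. ∎

For the dyadic solenoid $K\subset\mathbb R^3$, the kernel of ${}^sH_0(K)\to\check H_0(K)$ is the uncountable group $\operatorname{Ext}(\mathbb Z[\tfrac12],\mathbb Z)$. Thus there are uncountably many smooth proper Fredholm families with central fiber $K$ whose Čech classes all vanish, and whose Steenrod classes are pairwise distinct.
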